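\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.0in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{On equilibrium selection in mean field games with many states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the feedback Nash equilibria of $N+1$-player games with any finite number of states, a minimum jump rate $\eta>0$, and costs that are invariant under relabeling of the states. The horizon is arbitrary and no monotonicity is assumed. Suppose that the master equation has a suitably regular solution whose shocks occur only where two states are equally populated. We prove that the finite game selects the equilibria induced by this solution, from every initial distribution of full support, including those on a shock. In a potential game these are exactly the minimizers of the potential. We verify the hypothesis for the follow the crowd game with $d$ states, by splitting it into $d-1$ copies of the two-state game. For $d=2$ and $\eta>0$ this answers both questions left open by Bayraktar and Zhang \cite{BZ}.
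\end{abstract}
\maketitle

\section{Introduction}

Mean field games (MFGs), due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe symmetric games with many weakly interacting players. They are justified by the convergence of $N+1$-player Nash equilibria. For feedback strategies, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} derived this convergence from a smooth solution of the master equation, and \cite{BC,CP} did so on finite state spaces. Without monotonicity the master equation develops shocks and the MFG has several equilibria. Compactness then shows only that limit points are weak equilibria (Lacker \cite{La}). The finite game still has a single equilibrium, so one asks which mean field equilibrium it selects.

In a potential game the natural candidate is the minimizer of the potential. For open-loop strategies this has been confirmed in linear-quadratic models by Delarue and Foguen Tchuendom \cite{DF} and by Cecchin and Dianetti \cite{CDi}, and in submodular models, for generic initial data, by Daudin, Jackson and Seeger \cite{DJS}. Cecchin and Delarue \cite{CD} select the minimizer in finite state games through a vanishing common noise. Games of optimal stopping are studied in \cite{NST}.

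For feedback strategies the other players react to a deviation, and near a shock this reaction has an effect of order one. The closest results are those of Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP} and of Bayraktar and Zhang \cite{BZ}, the latter on the follow the crowd game of Hajek and Livesay \cite{HL}. Both treat one example with two states, no background jumps and an initial distribution off the shock. Both use the fact that no player ever leaves the majority, which fails as soon as $\eta>0$. The case $\eta\in(0,\frac12)$ and the case of an initial tie are left open in \cite{BZ}. We know of no feedback selection theorem on arbitrary horizons for a game with three or more states and multiple equilibria.

In this paper we prove such a theorem for any number $d$ of states. The costs are invariant under permutations of the states, and the master equation is assumed to be solvable among distributions with a given ranking of the states. Theorem~\ref{main} shows that the Nash equilibria select this solution. If the initial distribution lies on a shock, where up to $d!$ branches may meet, the population leaves it at once along one of these branches. For potential games the limits are precisely the minimizers.

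The theorem gives a complete answer for the follow the crowd game with $d$ states (Corollary~\ref{crowd}). In the limit, a player in a state $i$ other than the leading one adds
\[
Y\Big(t,\sum_{l}(\theta_l-\theta_i)_+\Big)
\]
to her total jump rate, where $\theta$ is the population and $Y$ solves the two-state problem. Beyond an explicit critical horizon there are at least $2^d-1$ equilibria issued from the uniform distribution. For independent initial states the finite game charges exactly $d$ of them, each with probability $1/d$.

The proof has two main parts. First, we couple the population with its mirror image, in the spirit of \cite{LR}. This gives a one-sided estimate of Oleinik type \cite{Ol}, and shows that a ranking is reversed only with exponentially small probability. Second, we show that the population cannot stay on a shock. This resembles the escape from a repelling point under small noise \cite{BB}, but the drift near the shock is itself unknown, and we bound it from below by a backward induction along a moving front. In both parts the influence of a single player is controlled by an energy estimate, which plays the role of the change of measure in \cite{La}.

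Section~\ref{sec:model} sets up the games. In Section~\ref{sec:non} we decouple the follow the crowd game and exhibit its multiple equilibria. Section~\ref{sec:ME} states the hypothesis on the master equation, verifies it for that game, and relates it to the potential. Section~\ref{sec:conv} contains the selection theorem and its proof.

\section{Finite state mean field games}\label{sec:model}

Let $\Sigma=\{1,\dots,d\}$ with $d\ge2$. Let $\cP\subset\R^d$ be the set of probability vectors, $\cP^\circ$ those with positive entries, and $|\cdot|$ the $\ell^1$ norm. A permutation $g$ acts on $\R^d$ by $(gw)_{g(i)}=w_i$. Throughout, $\eta>0$, and the costs $f,\psi:\cP\to\R^d$ are Lipschitz and satisfy
\begin{equation}\label{sym}
f(g\theta)=gf(\theta),\qquad \psi(g\theta)=g\psi(\theta)\qquad\text{for all }g.
\end{equation}
Our main example is the \emph{follow the crowd game}
\begin{equation}\label{FC}
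f_i(\theta)=a(1-\theta_i)+f^*(\theta),\qquad \psi_i(\theta)=\hat a(1-\theta_i)+\psi^*(\theta),
\end{equation}
where $a,\hat a\ge0$, $a+\hat a>0$, and $f^*,\psi^*$ are arbitrary symmetric Lipschitz functions. The game of \cite{BZ,HL} is the case $d=2$, $a=1$, $\hat a=f^*=\psi^*=0$.

There are $N+1$ players, with states $\mathbf Z(t)=(Z_j(t))_j$. Player $j$ jumps to each state $l\ne Z_j(t)$ at rate $\eta+\alpha^j_l(t,\mathbf Z(t))$, where $\alpha^j_l\ge0$ is her control. She minimizes
\[
\E\Big[\int_0^T\Big(\frac12\sum_{l\ne Z_j(t)}(\alpha_l^j)^2+f_{Z_j(t)}(\theta^{-j}(t))\Big)dt+\psi_{Z_j(T)}(\theta^{-j}(T))\Big],
\]
where $\theta^{-j}$ is the empirical measure of the other players. We write $\theta^{N+1}$ for the empirical measure of all players.

\begin{definition}
A vector of feedback controls is a Nash equilibrium if, from every initial time and configuration, no player can lower her cost by changing her own control.
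\end{definition}

For $x\in\cP$ and $w\in\R^d$ put
\begin{align*}
F_i(x,w)&=f_i(x)-\frac12\sum_l(w_i-w_l)_+^2+\eta\sum_l(w_l-w_i),\\
b_i(x,w)&=\sum_l\big(x_l(w_l-w_i)_+-x_i(w_i-w_l)_+\big)+\eta(1-d\,x_i).
\end{align*}
The Nash equilibrium is unique (see \cite{GMS,CP,HL}). Let $V_i(t,n)=V_i^{N+1}(t,n)$ be the value of a player in state $i$ when $n_l$ other players are in state $l$. Her control is $\alpha^*_{il}=(V_i-V_l)_+$, and
\begin{equation}\label{HJB}\tag{HJB}
\begin{cases}
-\partial_tV_i(n)=F_i(\frac nN,V(n))+\displaystyle\sum_{k\ne l}n_k\big(\eta+\alpha^*_{kl}(n+e_i-e_k)\big)\big(V_i(n+e_l-e_k)-V_i(n)\big),\\
V(T,n)=\psi(\frac nN).
\end{cases}
\end{equation}
By the maximum principle, $V$ is bounded uniformly in $N$. A mean field \emph{equilibrium} is a solution of
\begin{equation}\label{MFG}\tag{MFG}
\dot\theta=b(\theta,u),\qquad -\dot u=F(\theta,u),\qquad u(T)=\psi(\theta(T)),
\end{equation}
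with $\theta$ in $\cP$. The master equation is
\begin{equation}\label{ME}\tag{ME}
\partial_tU+b(x,U)\cdot D_xU+F(x,U)=0,\qquad U(T,x)=\psi(x).
\end{equation}

The functions $b$ and $F$ are locally Lipschitz and commute with permutations. If $g$ exchanges $i$ and $j$, then $b_j(x,w)=b_i(gx,gw)$. Changing first $w$ and then $x$, we obtain for bounded $w$
\begin{equation}\label{odd}
b_i(x,w)-b_j(x,w)=\beta\,(w_j-w_i)+O(|x_i-x_j|),\qquad d\min_lx_l\le\beta\le d.
\end{equation}

\begin{lemma}\label{tie}
Let $(\theta,u)$ be an equilibrium on $[t,T]$ with $\theta\in\cP^\circ$ and $\theta_i\ge\theta_j$. If $\theta_i(s)=\theta_j(s)$ for some $s>t$, then $\theta_i\equiv\theta_j$ and $u_i\equiv u_j$. If $\theta_i(t)=\theta_j(t)$, then $u_i(t)\le u_j(t)$.
\end{lemma}
\begin{proof}
At a tie with $t<s<T$ the derivative of $\theta_i-\theta_j$ vanishes, so $u_i(s)=u_j(s)$ by \eqref{odd}. At $s=T$ the same equality follows from \eqref{sym}. Uniqueness for the ODE gives the first claim. The second follows from \eqref{odd}, because the derivative at $t$ is nonnegative.
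\end{proof}

\section{Non-uniqueness}\label{sec:non}

In this section the costs are \eqref{FC}, and $\nu=d\eta$. For $1\le k\le d-1$ introduce the Helmert coordinates
\[
S_k=\sum_{i\le k}(\theta_i-\theta_{k+1}),\qquad R_k=\sum_{i\le k}(u_{k+1}-u_i).
\]
With $S_0=R_0=0$ they are inverted by
\begin{equation}\label{invert}
\theta_k-\theta_{k+1}=\frac{S_k-S_{k-1}}k,\qquad \theta_d=\frac{1-S_{d-1}}d,\qquad u_{k+1}-u_k=\frac{R_k-R_{k-1}}k.
\end{equation}

\begin{lemma}\label{split}
Along paths with $u_1\le\dots\le u_d$, the system \eqref{MFG} is equivalent to the equation for $u_1$ together with $d-1$ uncoupled copies, one for each $(S_k,R_k)$, of
\begin{equation}\label{scalar}
\dot S=(1-S)R-\nu S,\qquad -\dot R=aS-\nu R-\tfrac12R^2,\qquad R(T)=\hat aS(T).
\end{equation}
\end{lemma}
\begin{proof}
Since $u$ is ordered,
\begin{align*}
\sum_{i\le k}\dot\theta_i&=\sum_{j>k}\theta_j\big(R_k+k(u_j-u_{k+1})\big)+\eta\Big(k-d\sum_{i\le k}\theta_i\Big),\\
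\dot\theta_{k+1}&=\sum_{j>k}\theta_j(u_j-u_{k+1})-\theta_{k+1}R_k+\eta(1-d\theta_{k+1}).
\end{align*}
Subtract $k$ times the second line from the first, and use $\sum_{j>k}\theta_j+k\theta_{k+1}=1-S_k$. This is the equation for $S_k$. Next, with $z_i=u_{k+1}-u_i$,
\[
-\dot R_k=aS_k-\nu R_k-\frac12\Big(k\sum_{i\le k}z_i^2-\sum_{j<i\le k}(z_j-z_i)^2\Big),
\]
and the bracket equals $(\sum_{i\le k}z_i)^2=R_k^2$. The converse follows from \eqref{invert}.
\end{proof}

For $a=1$ and $\hat a=0$, \eqref{scalar} is the two-state system of \cite{BZ,HL} on $\{R\ge0\}$, with $\nu$ in place of $2\eta$. We give a short analysis that covers all $a,\hat a$. Parametrize the solutions by $\xi=S(T)$, and denote $\xi$-derivatives by primes:
\begin{equation}\label{lin}
\dot S'=(1-S)R'-(R+\nu)S',\qquad -\dot R'=aS'-(R+\nu)R',\qquad (S',R')(T)=(1,\hat a).
\end{equation}
At $\xi=0$ we have $S'(s)=z(T-s)$, where $\ddot z=(\nu^2-a)z$, $z(0)=1$ and $\dot z(0)=\nu-\hat a$. Let $T_c\in(0,\infty]$ be the first positive zero of $z$. For $a=1$, $\hat a=0$ it is finite exactly when $\nu<1$, and then $T_c=(\pi-\arccos\nu)/\sqrt{1-\nu^2}$, as in \cite{HL}.

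\begin{lemma}\label{field}
For $(t,x)\in[0,T]\times(0,1)$, the system \eqref{scalar} has exactly one solution with $S(t)=x$ and $0<S<1$ on $[t,T]$. Its terminal value $\xi(t,x)$ and the function $Y(t,x):=R(t)$ are smooth, nondecreasing in $x$, and extend continuously to $x=0$. Moreover $Y(t,0)>0$ if $T-t>T_c$, while $Y(t,0)=\xi(t,0)=0$ otherwise.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $\xi>0$ and suppose that $0<S<1$ on $(t,T]$. Then $0<R\le\hat a+aT$ on $[t,T)$. We claim that $S'>0$ and $R'\ge0$ on $[t,T]$. Otherwise let $s$ be the last zero of $S'$. By \eqref{lin}, $R'\ge0$ on $[s,T]$. The Wronskian $S'R-R'S$ vanishes at $T$, and
\[
\frac d{dt}(S'R-R'S)=-\tfrac12S'R^2-R'RS<0\quad\text{on }(s,T).
\]
So it is positive at $s$. But there it equals $-R'S\le0$.

\textbf{Step 2.} Let $\Xi$ be the relatively open set of pairs $(t,\xi)$ for which $0<S<1$ on $[t,T]$. By Step 1, $(t,\xi)\mapsto(t,S(t))$ is a local diffeomorphism from $\Xi$ to $[0,T]\times(0,1)$. It is proper, because $-\nu S\le\dot S\le C(1-S)$. Hence it is a covering map. It has one sheet at $t=T$, so it is a diffeomorphism. Monotonicity follows from Step 1.

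\textbf{Step 3.} Call a solution \emph{departing at $t$} if $\xi>0$, $S(t)=0$ and $0<S<1$ on $(t,T]$. Such a solution has $\dot S(t)=R(t)>0$ and $S'(t)>0$. By the implicit function theorem and Step 2, $\xi(s,x)$ tends to its terminal value as $(s,x)\to(t,0)$. If no solution departs at $t$, then $\xi(s,x)\to0$, since a positive limit point would produce one. This gives the continuous extension.

If $T-t>T_c$, then $S'$ changes sign on $(t,T]$ for $\xi=0$. Thus $(t,\xi)\notin\Xi$ for small $\xi$, and $\xi(t,0)>0$. If $T-t\le T_c$, let $(p,q)$ solve \eqref{lin} for $\xi=0$, so that $p,q\ge0$ on $[t,T]$. For a departing solution,
\[
\frac d{dt}(pR-qS)=\tfrac12pR^2+qRS>0\quad\text{on }(t,T).
\]
As $pR-qS$ vanishes at $T$, this gives $p(t)R(t)<0$, which is impossible.
\end{proof}

\begin{prop}\label{many}
Suppose $T>T_c$. There are at least $2^d-1$ equilibria issued from the uniform distribution. There is also a nonempty open set of initial distributions from which some equilibrium overturns the initial leader.
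\end{prop}
\begin{proof}
For $1\le k\le d-1$, let the first $k-1$ pairs $(S_l,R_l)$ vanish, and let the others equal the solution departing at $0$. By Lemma~\ref{split} this is an equilibrium in which the states $1,\dots,k$ lead together. Permuting the states gives one equilibrium for each nonempty proper subset of $\Sigma$. The constant path is another.

For the second claim, take terminal values $\xi_1<\xi(0,0)<\xi_2<\dots<\xi_{d-1}$ close to $\xi(0,0)$. By Step 1 above and continuity, $S'>0$ and $R'\ge0$ on $[0,T]$ for nearby $\xi$, and $R_1\ge0$. So $u$ is ordered and Lemma~\ref{split} applies. Since $S_1(0)<0<S_1(T)$, state $2$ leads at time $0$ and state $1$ leads at time $T$. The initial distributions fill an open set because $S'(0)>0$.
\end{proof}

\section{The master equation}\label{sec:ME}

We return to general costs satisfying \eqref{sym}. Let
\[
\cC=\{x\in\cP^\circ:x_1\ge\dots\ge x_d\}.
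\]
A \emph{face} of $\cC$ is the set of its points with a prescribed pattern of ties. The face without ties is denoted by $\cC^\circ$. Given $U:[0,T]\times\cC\to\R^d$, we call $(t,x)$ \emph{regular} if $U_i(t,x)=U_j(t,x)$ whenever $x_i=x_j$, and a \emph{shock point} otherwise.

\begin{definition}\label{ranked}
A \emph{ranked solution} of \eqref{ME} is a continuous $U:[0,T]\times\cC\to\R^d$ with two properties.
\begin{enumerate}[(a)]
\item From every $(t,x)$ there is an equilibrium $(\theta^{t,x},u^{t,x})$ with $\theta^{t,x}(s)\in\cC$ and $u^{t,x}(s)=U(s,\theta^{t,x}(s))$ for all $s\in[t,T]$.
\item For every compact subset $K$ of a face there is a constant $C$ such that $|U(t,x)-U(t,x')|\le C|x-x'|$ whenever $x,x'\in K$ and both $(t,x)$ and $(t,x')$ are regular.
\end{enumerate}
\end{definition}

By (a), $U$ solves \eqref{ME} classically wherever it is differentiable in $[0,T]\times\cC^\circ$. Its extension to $\cP^\circ$ by symmetry is discontinuous exactly at the shock points and their permutations, and we use the words regular and shock for these permutations as well. For $x\in\cP^\circ$, the \emph{selected equilibria} from $(t,x)$ are the elements of
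\[
\cE(t,x)=\big\{(g^{-1}\theta^{t,gx},\,g^{-1}u^{t,gx}):gx\in\cC\big\}.
\]
This finite set is one orbit of the group of permutations fixing $x$. It is a singleton exactly when $(t,x)$ is regular. A selected equilibrium is determined by its trajectory $\theta$, since $u$ solves a backward equation.

\begin{lemma}\label{sel}
Let $U$ be a ranked solution.
\begin{enumerate}[(i)]
\item If $(t_n,x_n)\to(t,x)$ with $x\in\cP^\circ$, any sequence of elements of $\cE(t_n,x_n)$ has a subsequence converging to an element of $\cE(t,x)$.
\item Along a selected equilibrium from $(t,x)$, the point $(s,\theta(s))$ is regular for all $s>t$. If $(t,x)$ is regular, $\theta$ keeps the ranking and the ties of $x$.
\item If $x\in\cC$, $i<j$ and $x_i=x_j$, then $U_i(t,x)\le U_j(t,x)$. There are no shock points at $t=T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) follows from the continuity of $U$ and continuous dependence for the ODE. Claims (ii) and (iii) follow from Lemma~\ref{tie}, uniqueness for the ODE, and \eqref{sym}.
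\end{proof}

\begin{prop}\label{verify}
The follow the crowd game has a ranked solution, whose differences are given by $R_k=Y(t,S_k)$ and \eqref{invert}. Its shock points are those with $T-t>T_c$ and $x_1=x_2$. If exactly $m$ states share the lead at a shock point, then $\cE(t,x)$ has $m$ elements. In each of them one of these states is the sole leader after time $t$. If $f^*,\psi^*$ are $C^2$, then $U$ is $C^2$ on $[0,T]\times\cC^\circ$.
\end{prop}
\begin{proof}
By \eqref{invert}, $x\in\cC$ means $0\le S_1\le\dots\le S_{d-1}<1$. Run each $S_k$ along the solution of \eqref{scalar} with terminal value $\xi(t,S_k)$. By Lemma~\ref{field}, the $S_k$ and the $R_k$ remain nonnegative and ordered, and $R_k(s)=Y(s,S_k(s))$. Integrating the equation for $u_1$ and applying Lemma~\ref{split}, we obtain an equilibrium in $\cC$. Put $U(t,x)=u(t)$. This function is continuous and satisfies (a).

A tie $x_k=x_{k+1}$ with $k\ge2$ means $S_k=S_{k-1}$. Then $R_k=R_{k-1}$, and the tie persists. A tie $x_1=x_2$ means $S_1=0$, and then $U_2-U_1=Y(t,0)$. This identifies the shock points and $\cE(t,x)$. On the regular part of a face, each pair $(S_k,R_k)$ either vanishes identically or depends smoothly on an initial value in $(0,1)$. This gives (b) and the last claim.
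\end{proof}

For $d=2$, $a=1$, $\hat a=0$, the function $Y$ is, after time reversal and odd extension, the entropy solution constructed in \cite{BZ}.

The game is \emph{potential} if $f_i-f_j=\partial_{e_i-e_j}\Phi$ and $\psi_i-\psi_j=\partial_{e_i-e_j}\Psi$ for some functions $\Phi,\Psi$ on $\cP$. By \eqref{sym} these are symmetric. For \eqref{FC} they are $-\frac a2\sum\theta_i^2$ and $-\frac{\hat a}2\sum\theta_i^2$. The \emph{potential} is
\[
\mathcal J(t,x;\alpha)=\int_t^T\Big(\frac12\sum_{i\ne l}\theta_i\alpha_{il}^2+\Phi(\theta)\Big)ds+\Psi(\theta(T)).
\]
Here $\alpha\ge0$ is bounded and measurable, and $\theta$ is the law of the chain with rates $\eta+\alpha_{il}(s)$ and initial law $x\in\cP^\circ$. By the direct method and Pontryagin's principle, minimizers exist, stay in $\cP^\circ$, and have the form $\alpha_{il}=(u_i-u_l)_+$ for an equilibrium $(\theta,u)$; compare \cite{CD}.

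\begin{prop}\label{planner}
If a potential game has a ranked solution, then $\cE(t,x)$ is the set of minimizers of $\mathcal J(t,x;\cdot)$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $(\theta,u)$ be a minimizer and $t<s<T$. Its restriction is the only minimizer from $(s,\theta(s))$. Indeed, a concatenation with another one is again a minimizer from $(t,x)$, with the same controls before $s$. It therefore has the same differences $u_i-u_l$ at time $s$, and these, together with $\theta(s)$, determine its future.

\textbf{Step 2.} Let $x\in\cC^\circ$. By Step 1 and symmetry, a tie at a time $s>t$ would persist until $T$. The terminal data would then be invariant under a transposition, and so would $x$. Hence $\theta$ stays in $\cC^\circ$. Put $\delta(s)=u(s)-U(s,\theta(s))$. Comparing with the selected equilibrium from $(s,\theta(s))$ and using (b), we get
\[
|\delta(s')-\delta(s)|\le C(s'-s)|\delta(s)|\qquad\text{for small }s'-s>0.
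\]
Since $\delta(T)=0$, it follows that $\delta\equiv0$. So the minimizer is the selected equilibrium.

\textbf{Step 3.} The cost of a fixed control is continuous in $x$, and the cost of $(\theta^{t,x},u^{t,x})$ is continuous on $\cC$. By Step 2 and density, all selected equilibria are minimizers. Conversely, by Step 1, a minimizer agrees with a selected equilibrium after each time $s>t$. Let $s\downarrow t$ and use Lemma~\ref{sel}(i).
\end{proof}

\section{$N+1$-player game and the selection of equilibrium}\label{sec:conv}

\begin{thm}\label{main}
Assume \eqref{sym} and $\eta>0$, and let $U$ be a ranked solution of \eqref{ME}. Suppose that the players use the Nash equilibrium and that $\theta^{N+1}(0)\to\bar\theta\in\cP^\circ$ in probability.
\begin{enumerate}[(i)]
\item The laws of $\theta^{N+1}$ are tight, and every limit law is carried by the trajectories in $\cE(0,\bar\theta)$. In a potential game these are the minimizers of the potential.
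\item If $(0,\bar\theta)$ is regular, $\theta^{N+1}$ converges to the selected trajectory, uniformly in time and in probability. For any $\bar\theta$, if the initial states are i.i.d.\ with law $\bar\theta$, then $\theta^{N+1}$ converges in law to the uniform distribution on the trajectories in $\cE(0,\bar\theta)$.
\item If $(t_N,n_N/N)$ converges to a regular point $(t,x)$, then $V^{N+1}(t_N,n_N)\to U(t,x)$.
\item Suppose that $U$ is $C^2$ on $[0,T]\times\cC^\circ$. Then $|V^{N+1}(t,n)-U(t,n/N)|\le C/N$ for $n/N$ in any compact subset of $\cC^\circ$. If $\bar\theta\in\cC^\circ$, then
\[
\E\sup_{t\le T}|\theta^{N+1}(t)-\theta^{0,\bar\theta}(t)|\le C\big(N^{-1/2}+\E|\theta^{N+1}(0)-\bar\theta|\big).
\]
\end{enumerate}
\end{thm}

Together with Propositions~\ref{verify} and \ref{planner}, this gives the following result.

\begin{cor}\label{crowd}
Consider the follow the crowd game with any $d\ge2$, $\eta>0$ and $T>0$, and let $\theta^{N+1}(0)\to\bar\theta\in\cP^\circ$ in probability. Let $m$ be the number of most populated states in $\bar\theta$.

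If $m=1$ or $T\le T_c$, the potential has a unique minimizer, and $\theta^{N+1}$ converges to it in probability. Otherwise the potential has exactly $m$ minimizers, and they carry every limit law. For i.i.d.\ initial states with law $\bar\theta$, each of them is selected with probability $1/m$.
\end{cor}

We now prepare the proof. Put $\eps=1/(N+1)$, and write $X$ for $\theta^{N+1}$, a Markov chain on the grid $\cP\cap\eps\mathbb Z^d$. For a grid point $x$ with $x_i>0$, let
\[
W_i(t,x)=V_i(t,x/\eps-e_i).
\]
With $\nabla_{kl}\phi(x)=\phi(x+\eps(e_l-e_k))-\phi(x)$, the generator of $X$ is
\[
\cL\phi=\frac1\eps\sum_{k\ne l}\lambda_{kl}\nabla_{kl}\phi,\qquad \lambda_{kl}=x_k\big(\eta+(W_k-W_l-\nabla_{kl}W_l)_+\big).
\]
For $x_i>0$ and $n=x/\eps-e_i$, equation \eqref{HJB} reads
\begin{equation}\label{Weq}
-(\partial_t+\cL)W_i=F_i\big(\tfrac nN,V(t,n)\big)-\sum_{l\ne i}\frac{\lambda_{il}}{x_i}\nabla_{il}W_i .
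\end{equation}
The values of $W_i$ on $\{x_i=0\}$ cancel from \eqref{Weq} and from the rates. We define them by $(\partial_t+\cL)W_i=0$ and $W_i(T,x)=\psi_i(x)$. Then $W$, $\lambda_{kl}$ and $(\partial_t+\cL)W$ are bounded uniformly in $N$. Moreover $W(T,\cdot)=\psi+O(\eps)$ and $W(t,gx)=gW(t,x)$.

Let $\cP_\kappa=\{x\in\cP:\min_ix_i\ge\kappa\}$. We always take $\kappa$ so small that $X_i$ has positive drift when $X_i\le\kappa$. The constants $c,C>0$ depend only on the data and on $\kappa$, unless stated otherwise. The influence of one player is measured by
\[
\pi(t,x)=\mathbf 1_{\cP_{\kappa/2}}(x)\sum_i\sum_{k\ne l}|\nabla_{kl}W_i(t,x)|.
\]
Since $V_l(t,n)=W_l+\nabla_{il}W_l$ in \eqref{Weq}, we have on $\cP_{\kappa/2}$
\begin{equation}\label{approx}
\cL x=b(x,W)+O(\pi),\qquad (\partial_t+\cL)W=-F(x,W)+O(\pi+\eps).
\end{equation}
Along the chain we abbreviate $W_s=W(s,X_s)$ and $\pi_s=\pi(s,X_s)$.

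\begin{lemma}\label{energy}
Start the chain at $(t,x)$ with $x\in\cP_\kappa$. Let $M^X$ be its martingale part, and put
\[
\Lambda_s=\sqrt\eps\,(s-t)+\int_t^s\pi_r\,dr+\sup_{t\le r\le s}|M^X_r|.
\]
Then, for $0<\delta\le1$,
\begin{equation}\label{en}
\E\int_t^T\pi_s^2\,ds\le C\eps,\qquad \E\Lambda_s\le C\sqrt{\eps(s-t)},\qquad \PP(\Lambda_T>\delta)\le Ce^{-c\delta^2/\eps}.
\end{equation}
The chain leaves $\cP_{\kappa/2}$ with probability at most $Ce^{-c/\eps}$. Finally,
\begin{equation}\label{FB}
X_s=x+\int_t^sb(X_r,W_r)\,dr+e_s,\qquad W_s=W_t-\int_t^sF(X_r,W_r)\,dr+M_s+\tilde e_s,
\end{equation}
where $M$ is a bounded martingale starting from $0$ and $\E\sup_s(|e_s|+|\tilde e_s|)\le C\sqrt\eps$.
\end{lemma}
\begin{proof}
The martingale part $M$ of $W_s$ is bounded, because $W$ and $(\partial_t+\cL)W$ are. Its $i$-th component has bracket
\[
\frac1\eps\int\sum_{k\ne l}\lambda_{kl}(\nabla_{kl}W_i)^2ds,
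\]
and $\lambda_{kl}\ge\eta\kappa/2$ on $\cP_{\kappa/2}$. This gives the first bound in \eqref{en}, for every starting point of the grid. By Khasminskii's lemma \cite{Kh}, that is, by expanding the exponential and using the Markov property, $\E\exp(c\eps^{-1}\int_t^T\pi_s^2ds)\le2$.

The martingale $M^X$ has jumps $O(\eps)$ and bracket $O(\eps(s-t))$. The other bounds in \eqref{en} now follow from the inequalities of Cauchy--Schwarz, Doob and Bernstein. By the choice of $\kappa$, each coordinate of $X$ stays above $\kappa-\eps-2\sup|M^X|$, which gives the exit estimate. Then \eqref{FB} follows from \eqref{approx}.
\end{proof}

The next lemma and proposition do not use the ranked solution.

\begin{lemma}\label{mirror}
For all grid points $x\in\cP_\kappa$ with $x_i\ge x_j$,
\[
W_j(t,x)-W_i(t,x)\ge-C(x_i-x_j)-C\sqrt\eps .
\]
\end{lemma}
\begin{proof}
Let $g$ exchange $i$ and $j$. We construct two copies $X,X'$ of the chain, started at $x$ and $gx$. While $X_i>X_j$, each jump $k\to l$ of $X$ is accompanied by the jump $g(k)\to g(l)$ of $X'$, so that $X'=gX$. By symmetry these jumps have the same rate.

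There is one exception. When $X_i-X_j=\eps$, the jump $i\to j$ of $X$ and the jump $j\to i$ of $X'$ are driven by independent clocks, so that either of them makes the copies meet. Once they have met, the copies move together. Thus at each time either $X'=X$, or $X'=gX$ and $X_i>X_j$.

Put $D=X_i-X'_i\ge0$ and $G_s=W_i(s,X'_s)-W_i(s,X_s)$. Before the copies meet, $D=X_i-X_j$ and $G=(W_j-W_i)(s,X_s)$. Afterwards both vanish. By \eqref{odd}, \eqref{FB} and the Lipschitz continuity of $F$,
\[
dD=(c_1D+c_2G)\,ds+de,\qquad dG=(c_3D+c_4G)\,ds+d\tilde M+d\tilde e.
\]
Here $\tilde M$ is a martingale, the $c_k$ are bounded and adapted, and $\E\sup(|e|+|\tilde e|)\le C\sqrt\eps$. We may take $c_2\ge\kappa$, by absorbing the event of leaving $\cP_{\kappa/2}$ into $e$.

Up to these errors, $\tilde G=G+KD$ has drift
\[
(c_4+Kc_2)\tilde G+(c_3+Kc_1-Kc_4-K^2c_2)D.
\]
Fix $K$ so large that the last bracket is negative and that $\tilde G_T\ge-C\eps$. The latter is possible because $|G_T|\le CD_T+C\eps$. The factor $I_s=\exp(-\int_t^s(c_4+Kc_2)dr)$ is bounded and Lipschitz. So the integrals of $I$ against $de$ and $d\tilde e$ are $O(\sqrt\eps)$ in $L^1$, by integration by parts. Therefore
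\[
\tilde G_t\ge\E[I_T\tilde G_T]-C\sqrt\eps\ge-C\sqrt\eps.\qedhere
\]
\end{proof}

A \emph{limit process from $(t,x)$} is a limit in law, along a subsequence, of chains started at grid points $(t_N,x_N)\to(t,x)$. We extend paths as constants before their starting time. Since the drift is bounded and $M^X\to0$, these chains are tight and their limits are Lipschitz. A limit process started in $\cP_\kappa$ stays there.

\begin{prop}\label{rank}
Start the chain in $\cP_\kappa$ at time $t$, with $x_i-x_j\ge\delta>0$. The probability that $X_i\le X_j$ at some time in $[t,t+h]$ is at most
\[
C\min\big(\sqrt{\eps h}/\delta,\ e^{-c\delta^2/\eps}\big)+Ce^{-c/\eps}.
\]
There is a constant $C_*$ such that every limit process from $\cP_\kappa$ satisfies, almost surely,
\begin{equation}\label{gap}
(X_i-X_j)(s')\ge e^{-C_*(s'-s)}(X_i-X_j)(s)\quad\text{whenever }s\le s'\text{ and }X_i(s)>X_j(s).
\end{equation}
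\end{prop}
\begin{proof}
Let $D=X_i-X_j$. We use \eqref{odd}, \eqref{approx}, and Lemma~\ref{mirror} with $\kappa/2$. As long as $D>0$ and $X\in\cP_{\kappa/2}$, they show that the drift of $D$ is at least $-C_*D-C\sqrt\eps-C\pi$. Up to and including the first time one of these conditions fails,
\[
D_s\ge e^{-C_*(s-t)}D_t-C\Lambda_s .
\]
Apply Lemma~\ref{energy}. For \eqref{gap}, use the same bound from each rational time $s$.
\end{proof}

From now on $U$ is a ranked solution. We call $(t,x)\in[0,T]\times\cP^\circ$ \emph{good} if the following two statements hold.
\begin{itemize}
\item Every limit process from $(t,x)$ is almost surely a trajectory in $\cE(t,x)$.
\item For all $(t_N,x_N)\to(t,x)$, the limit points of $W(t_N,x_N)$ lie in the convex hull of $\{u(t):(\theta,u)\in\cE(t,x)\}$.
\end{itemize}
We shall prove that all points are good, by downward induction on the number of distinct coordinates of $x$. The main step is to show that the population cannot stay on a shock.

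\begin{prop}\label{escape}
Let $(t_0,x_0)$ be a shock point, where $x_0$ has $r$ distinct coordinates. Suppose that all points with more than $r$ distinct coordinates are good. Then, almost surely, every limit process from $(t_0,x_0)$ has more than $r$ distinct coordinates at all times $s>t_0$.
\end{prop}
\begin{proof}
We may assume $x_0\in\cC$. Let $A$ be a maximal set of tied states on which $U(t_0,x_0)$ is not constant, and let $m=|A|$. For a nonempty proper subset $B$ of $A$, put
\[
\rho(x)=\max_{i\in A}x_i-\frac1m\sum_{j\in A}x_j,\qquad
\ell_B(w)=\frac1{m|B|}\sum_{i\in B}\sum_{j\in A\setminus B}(w_j-w_i),
\]
and $\osc w=\max_Aw-\min_Aw$. Thus $\ell_B(w)$ is the mean of $w$ over $A$ minus its mean over $B$, and $\ell_B\le\osc$. If all the terms $w_j-w_i$ in the sum are at least $-\delta$, the largest is at least $\osc w-2\delta$. Hence, in that case,
\begin{equation}\label{ell}
\ell_B(w)\ge m^{-2}\osc w-3\delta .
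\end{equation}
We say that $B$ \emph{leads} at $x$ if $x_i\ge x_j$ for all $i\in B$ and $j\in A\setminus B$. Note that $|x_i-x_j|\le m\rho(x)$ for $i,j\in A$.

\textbf{Step 1: the values at a fixed distance from the tie.} We claim that there are $\Delta>0$ and a compact neighborhood $Q\subset[0,T)\times\cP_\kappa$ of $(t_0,x_0)$ with the following property. For each $\delta>0$ and all large $N$,
\begin{equation}\label{far}
\ell_B(W(t,x))\ge\Delta\quad\text{if }(t,x)\in Q,\ \rho(x)\ge\delta,\text{ and $B$ leads at $x$}.
\end{equation}

Let $(t,x)$ be close to $(t_0,x_0)$ with $\rho(x)>0$. This point is good. Let $B_1$ be the set of maximizers of $x$ in $A$. Every $g$ with $gx\in\cC$ preserves $A$ and maps $B_1$ onto the first $|B_1|$ elements of $A$. By Lemma~\ref{sel}(iii), \eqref{ell} and the continuity of $U$, every $(\theta,u)\in\cE(t,x)$ satisfies
\[
\ell_{B_1}(u(t))\ge\Delta_0:=\osc U(t_0,x_0)/(2m^2).
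\]
Since $\ell_{B_1}$ is linear, all limit points of $W$ at $(t,x)$ have $\osc\ge\Delta_0$. By Lemma~\ref{mirror} and \eqref{ell}, any leading set satisfies $\ell_B(W)\ge m^{-2}\osc W-C(\rho+\sqrt\eps)$. Shrinking $Q$ and using the compactness of $Q\cap\{\rho\ge\delta\}$, we obtain \eqref{far} with $\Delta=\Delta_0/(2m^2)$.

\textbf{Step 2: a moving front.} We prove that for each small $p>0$ there are constants $K_1,\sigma,h_0>0$ and a neighborhood $Q'$ of $(t_0,x_0)$ such that, for $h\le h_0$ and $N\ge N_0(h)$,
\begin{equation}\label{out}
\PP_{t,x}\big(\rho(X_{t+h})\ge\sigma h/2\big)\ge1-3p\qquad\text{if }(t,x)\in Q'\text{ and }\rho(x)\ge K_1\sqrt{\eps h}.
\end{equation}
The constants are chosen in the order $p$; $K_1,K_2,\mu,L$; $\sigma$; $Q',h_0$. Fix $(t,x)$ as in \eqref{out}. Define the front and the region beyond it by
\begin{gather*}
\Gamma(s)=K_1\sqrt{\eps h}+\sigma(s-t),\\
\Omega=\{(s,z):t\le s\le t+h,\ z\text{ in the grid},\ |z-x|\le K_2(s-t),\ \rho(z)\ge\Gamma(s)\}.
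\end{gather*}
We take $Q'$ and $h_0$ so small that the cone $\{|z-x|\le K_2(s-t),\ s\le t+h\}$ lies in $Q\cap\{\rho\le\sigma\}$.

Let $(s^*,z^*)\in\Omega$, and suppose that
\begin{equation}\label{ind}
\osc W>\Delta/2\quad\text{on }\Omega\cap\{s>s^*\}.
\end{equation}
Start the chain at $(s^*,z^*)$. Splitting $A$ at the largest gap of $z^*$ gives a leading set $B$, separated from $A\setminus B$ by at least $K_1\sqrt{\eps h}/m$. Put $\zeta_s=(\rho(X_s)-\Gamma(s))/\eps$. We show that each of the following events on $[s^*,t+h]$ has probability at most $p$:
\begin{enumerate}[(1)]
\item $B$ ceases to lead;
\item $|X_s-z^*|>K_2(s-s^*)$ for some $s$;
\item $\zeta$ reaches $(-\infty,-L]$ no later than the first occurrence of (2).
\end{enumerate}

By Proposition~\ref{rank}, event (1) has probability at most $C/K_1+o(1)$. The jumps of $X$ have size $2\eps$, and their number is dominated by a Poisson process $\mathcal N$ of rate $C/\eps$. The maximal inequality for the reversed martingale $\mathcal N_s/s$ bounds the probability of (2) by $C/K_2$. This fixes $K_1$ and $K_2$.

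For (3) we use, with $0<\mu\le1$, the positive decreasing $C^1$ function
\[
\phi(y)=\begin{cases}\log(2+\mu(1-y)),&y\le1,\\ \log(1+e^{-\mu(y-1)}),&y\ge1.\end{cases}
\]
Its slope $q=-\phi'$ satisfies $0<q\le\mu$ and $|q'|\le\mu q$. On $(-\infty,1)$ the function $q$ is increasing and $\phi''=-q^2$.

Let $i$ be a maximizer of the current position in $A$, and let $\rho_i(z)=z_i-\frac1m\sum_Az_j$. By \eqref{odd}, \eqref{approx} and Lemma~\ref{mirror}, the drift $v=\cL\rho_i$ satisfies
\[
v\ge c\osc W-C(\rho+\sqrt\eps+\pi)\ge c\osc W-C\sigma-C\pi
\]
inside the cone, for large $N$. Since $\rho\ge\rho_i$, with equality at the current position, replacing $\rho$ by $\rho_i$ can only increase the generator applied to $\phi(\zeta)$. The jumps $\iota_{kl}$ of $\rho_i/\eps$ have size at most one. Hence
\[
\eps(\partial_s+\cL)\phi(\zeta)\le-q(\zeta)(v-\sigma)+\sum_{k\ne l}\lambda_{kl}\big(\phi(\zeta+\iota_{kl})-\phi(\zeta)-\phi'(\zeta)\iota_{kl}\big).
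\]

If $\zeta\ge0$, the position lies in $\Omega$ and \eqref{ind} applies. The sum is at most $C\mu q$, so the right side is at most
\[
-q(c\Delta-C\sigma-C\mu)+Cq\pi\le-q^2+Cq\pi\le C\pi^2,
\]
provided $\mu$ and $\sigma$ are small compared with $\Delta$.

If $-L<\zeta<0$, all terms of the sum are nonpositive by concavity. A jump from $i$ to another state of $A$ has $\iota=-1$ and $\lambda\ge\eta\kappa$, so the sum is at most $-cq^2$. The right side is then at most
\[
C\sigma q+Cq\pi-cq^2\le C\pi^2,
\]
provided $\sigma$ is small compared with $q(-L)$.

In both cases the last constant is independent of $L$. Let $\tau$ be the first time that (2) occurs or $\zeta\le-L$, truncated at $t+h$. Dynkin's formula and \eqref{en} give
\[
\phi(-L)\,\PP(\zeta_\tau\le-L)\le\E\phi(\zeta_\tau)\le\phi(0)+\frac C\eps\,\E\int_{s^*}^{T}\pi_s^2\,ds\le C.
\]
As $\phi(-L)\ge\log(\mu L)$, event (3) has probability at most $p$ for large $L$. This fixes $\mu$, $L$ and $\sigma$.

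Outside the three events, $(t+h,X_{t+h})\in Q$, the set $B$ still leads, and $\rho(X_{t+h})\ge\sigma h-L\eps\ge\sigma h/2$. By \eqref{far}, and since $W$ and $(\partial_t+\cL)W$ are bounded,
\[
\osc W(s^*,z^*)\ge\ell_B(W(s^*,z^*))\ge\E\,\ell_B(W_{t+h})-Ch\ge\Delta-Cp-Ch>\Delta/2
\]
for small $p$ and $h_0$.

The set of points of $\Omega$ where $\osc W\le\Delta/2$ is compact. If it were nonempty, a point of it with the largest time coordinate would satisfy \eqref{ind}, contradicting the last display. So it is empty, and \eqref{ind} holds for $(s^*,z^*)=(t,x)$. The bounds on the three events now give \eqref{out}.

\textbf{Step 3: reaching the front.} Start the chain at $(t_N,x_N)\to(t_0,x_0)$, and put $\varrho=K_1\sqrt{\eps h}$. Let $\tau$ be the first time that $\rho(X)\ge\varrho$ or $X\notin\cP_{\kappa/2}$, truncated at $T$. Let $D=X_i-X_j$ for two states of $A$. Before $\tau$ we have $|D|\le m\varrho$. By Lemma~\ref{mirror}, applied with either sign of $D$,
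\[
\cL D^2\ge c\eps-C\varrho(\varrho+\sqrt\eps+\pi)\ge\frac c2\,\eps-\frac{C\varrho^2}\eps\,\pi^2,
\]
provided $K_1^2h$ is small. Dynkin's formula and \eqref{en} give $\E(\tau-t_N)\le C\varrho^2/\eps=CK_1^2h$.

For small $h$, it follows that $\tau\le t_N+\sqrt h$, $(\tau,X_\tau)\in Q'$ and $\rho(X_\tau)\ge\varrho$, except on an event of probability $CK_1^2\sqrt h+o(1)$. By \eqref{out} and the strong Markov property, every limit process satisfies
\[
\PP\Big(\sup_{t_0\le s\le t_0+3\sqrt h}\rho(X_s)\ge\sigma h/2\Big)\ge1-3p-CK_1^2\sqrt h .
\]
Let $h\to0$ and then $p\to0$. Almost surely, $\rho(X_s)>0$ at times arbitrarily close to $t_0$. The claim now follows from \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $1\le r\le d$, and assume that all points with more than $r$ distinct coordinates are good. This is vacuous for $r=d$. In Steps 1--4 we prove that the points with $r$ distinct coordinates are good. We use Skorokhod's representation to make the chains $X^N$ converge uniformly, almost surely.

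\textbf{Step 1.} Fix $s$, and let $O\subset\cP^\circ$ be an open set such that $(s,z)$ is good for all $z\in O$. On the event $\{X_s\in O\}$, a limit process started before $s$ almost surely follows a selected trajectory after $s$.

Indeed, let $\operatorname{dist}$ be the uniform distance on $[s,T]$ from a path to the set of all selected trajectories that start at time $s$. Then $\E_{s,z}\operatorname{dist}(X^N)\to0$ locally uniformly in $z\in O$. By the Markov property, $\E[\chi(X_s)\operatorname{dist}(X)]=0$ for every continuous $\chi$ with compact support in $O$. Conclude by Lemma~\ref{sel}(i).

\textbf{Step 2: shock points are good.} Let $X$ be a limit process from a shock point $(t,x)$ with $r$ distinct coordinates. By Proposition~\ref{escape} and Step 1, it follows a selected trajectory after every rational $s>t$. By Lemma~\ref{sel}(i), $(X,u)\in\cE(t,x)$ for some random $u$.

For $s>t$, the point $(s,X_s)$ is good, and it is regular by Lemma~\ref{sel}(ii). Hence $W(s,X^N_s)\to u(s)$. Taking expectations in \eqref{FB}, we get along the subsequence
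\[
W(t_N,x_N)\to\E\Big[\psi(X_T)+\int_t^TF(X_s,u(s))\,ds\Big]=\E\,u(t).
\]

\textbf{Step 3.} Let $\mathcal F$ be a face with $r$ distinct coordinates, and let $(t,x)$ be regular with $x\in\mathcal F$. We claim that a limit process from $(t,x)$ stays at regular points of $\mathcal F$.

Let $\mathcal O$ consist of all points with more than $r$ distinct coordinates, together with the shock points with exactly $r$. This set is open, and its points are good. By \eqref{gap}, the process is at a regular point of $\mathcal F$ whenever it is outside $\mathcal O$.

Suppose that it enters $\mathcal O$, and let $\tau$ be the infimum of the times at which it is in $\mathcal O$. Then $(\tau,X_\tau)\notin\mathcal O$, and $(s_n,X_{s_n})\in\mathcal O$ for some rationals $s_n\downarrow\tau$. By Step 1 and Lemma~\ref{sel}(i), after $\tau$ the process is the selected trajectory from the regular point $(\tau,X_\tau)$. By Lemma~\ref{sel}(ii) this trajectory never enters $\mathcal O$, a contradiction.

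\textbf{Step 4: regular points are good.} For $\delta>0$, let $K$ be the set of regular points $(s,z)$ with $z\in\mathcal F\cap\cP_\kappa$ whose nonzero gaps $|z_i-z_j|$ are at least $\delta e^{-C_*s}$. It is compact. By Step 3 and \eqref{gap}, limit processes from $K$ stay in $K$. By Lemma~\ref{sel}, the selected trajectories from $K$ stay in a compact set of regular points of $\mathcal F$. Define
\[
\omega(s)=\sup\ \limsup_{N\to\infty}|W(s_N,z_N)-U(s',z)|,
\]
where the supremum is over $(s',z)\in K$ with $s'\ge s$, and over all sequences $(s_N,z_N)\to(s',z)$. This function is bounded and nonincreasing.

Let $X$ be a limit process from $(s,z)\in K$, and let $(\theta,u)$ be the selected equilibrium from that point. At every time $s'\ge s$ we have $\limsup|W(s',X^N_{s'})-U(s',X_{s'})|\le\omega(s')$. The first equation of \eqref{FB}, Definition~\ref{ranked}(b) and Gronwall's lemma give
\[
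\sup_{[s,T]}|X-\theta|\le C\int_s^T\omega\qquad\text{almost surely},
\]
with $C$ now depending on $K$. Take expectations in the second equation of \eqref{FB} and compare with the equation for $u$. This gives $\omega(s)\le C\int_s^T\omega$. Hence $\omega\equiv0$ and $X=\theta$. Since $\kappa$ and $\delta$ are arbitrary, the induction is complete.

\textbf{Step 5.} All points are good. Conditioning on the initial state and using Proposition~\ref{planner}, we obtain (i), (iii) and the first part of (ii). For i.i.d.\ initial states, every limit law is invariant under the permutations fixing $\bar\theta$. These act transitively on $\cE(0,\bar\theta)$, so the limit law is uniform.

\textbf{Step 6.} For (iv) we localize the argument of \cite{CDLL,BC,CP}, as is done in \cite{CDFP}. Let $K\subset\cC^\circ$ be compact. By Lemma~\ref{energy} and the proof of Proposition~\ref{rank}, a chain started in $K$ stays in a larger compact set $K'\subset\cC^\circ$, except with probability $Ce^{-c/\eps}$.

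Put $E=W-U$ and $\tilde\pi=\sum_i\sum_{k\ne l}|\nabla_{kl}E_i|$. On $K'$ we have $\pi\le\tilde\pi+C\eps$. By \eqref{ME}, \eqref{approx} and Taylor's formula, $|(\partial_t+\cL)E|\le C(|E|+\tilde\pi+\eps)$. Therefore, with $\|\cdot\|$ the Euclidean norm,
\[
(\partial_t+\cL)\|E\|^2\ge\frac c\eps\,\tilde\pi^2-C|E|(|E|+\tilde\pi+\eps)\ge-C\|E\|^2-C\eps^2 .
\]
Apply Dynkin's formula to $e^{Cs}\|E\|^2$, stopped on leaving $K'$. Since $E(T,\cdot)=O(\eps)$, we find $\|E\|^2\le C\eps^2$ on $[0,T]\times K$. This is the first estimate in (iv). Applying it on $K'$, we may replace $W$ by $U$ in the first equation of \eqref{FB}. Gronwall's lemma then gives the second estimate.
\end{proof}

\section{Conclusion}

When the states are interchangeable and the master equation has a ranked solution, feedback Nash equilibria select that solution in any dimension and on any horizon. This remains true from an initial distribution on a shock. For the follow the crowd game the limit is explicit and minimizes the potential, whatever symmetric common cost is added. With $d=2$, Corollary~\ref{crowd} gives the convergence for $\eta\in(0,\frac12)$ asked for in \cite{BZ}. For every $\eta>0$ it also gives the equal weights expected there from an initial tie with independent initial states.

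The hypotheses have distinct roles. Positivity of $\eta$ is needed for the energy estimate and for leaving a shock, so we make no claim for $\eta=0$. Symmetry fixes the position of the shocks, and our arguments do not locate a shock away from the ties. Finally, when the initial configuration is asymptotically tied but its law is not symmetric, Theorem~\ref{main} identifies the possible limits but not their probabilities.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BB} {\sc R. Bafico and P. Baldi}, {\em Small random perturbations of Peano phenomena}, Stochastics, 6 (1982), pp.~279--292.

\bibitem{BC} {\sc E. Bayraktar and A. Cohen}, {\em Analysis of a finite state many player game using its master equation}, SIAM J. Control Optim., 56 (2018), pp.~3538--3568.

\bibitem{BZ} {\sc E. Bayraktar and X. Zhang}, {\em On non-uniqueness in mean field games}, Proc. Amer. Math. Soc., 148 (2020), pp.~4091--4106.

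\bibitem{CDLL} {\sc P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions}, {\em The master equation and the convergence problem in mean field games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.

\bibitem{CDFP} {\sc A. Cecchin, P. Dai Pra, M. Fischer, and G. Pelino}, {\em On the convergence problem in mean field games: a two state model without uniqueness}, SIAM J. Control Optim., 57 (2019), pp.~2443--2466.

\bibitem{CD} {\sc A. Cecchin and F. Delarue}, {\em Selection by vanishing common noise for potential finite state mean field games}, Comm. Partial Differential Equations, 47 (2022), pp.~89--168.

\bibitem{CDi} {\sc A. Cecchin and J. Dianetti}, {\em Convergence for linear quadratic potential mean field games}, arXiv:2602.14842, 2026.

\bibitem{CP} {\sc A. Cecchin and G. Pelino}, {\em Convergence, fluctuations and large deviations for finite state mean field games via the master equation}, Stochastic Process. Appl., 129 (2019), pp.~4510--4555.

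\bibitem{DJS} {\sc S. Daudin, J. Jackson, and B. Seeger}, {\em A selection principle for submodular potential mean field games}, arXiv:2612.15559, 2026.

\bibitem{DF} {\sc F. Delarue and R. Foguen Tchuendom}, {\em Selection of equilibria in a linear quadratic mean-field game}, Stochastic Process. Appl., 130 (2020), pp.~1000--1040.

\bibitem{GMS} {\sc D. A. Gomes, J. Mohr, and R. R. Souza}, {\em Continuous time finite state mean field games}, Appl. Math. Optim., 68 (2013), pp.~99--143.

\bibitem{HL} {\sc B. Hajek and M. Livesay}, {\em On non-unique solutions in mean field games}, arXiv:1903.05788, 2019.

\bibitem{HMC} {\sc M. Huang, R. P. Malham\'e, and P. E. Caines}, {\em Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst., 6 (2006), pp.~221--251.

\bibitem{Kh} {\sc R. Z. Khasminskii}, {\em On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl., 4 (1959), pp.~309--318.

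\bibitem{La} {\sc D. Lacker}, {\em On the convergence of closed-loop Nash equilibria to the mean field game limit}, Ann. Appl. Probab., 30 (2020), pp.~1693--1761.

\bibitem{LL} {\sc J.-M. Lasry and P.-L. Lions}, {\em Mean field games}, Jpn. J. Math., 2 (2007), pp.~229--260.

\bibitem{LR} {\sc T. Lindvall and L. C. G. Rogers}, {\em Coupling of multidimensional diffusions by reflection}, Ann. Probab., 14 (1986), pp.~860--872.

\bibitem{NST} {\sc M. Nutz, J. San Martin, and X. Tan}, {\em Convergence to the mean field game limit: a case study}, Ann. Appl. Probab., 30 (2020), pp.~259--286.

\bibitem{Ol} {\sc O. A. Oleinik}, {\em Discontinuous solutions of non-linear differential equations}, Uspekhi Mat. Nauk, 12 (1957), no.~3, pp.~3--73.

\end{thebibliography}
\end{document}
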